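# Optimal Sparse Estimation for High-Dimensional Lévy-driven Ornstein–Uhlenbeck Processes without High-Frequency Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the drift matrix of a $d$-dimensional Lévy-driven Ornstein–Uhlenbeck process from equidistant observations on $[0,T]$. For estimators of Lasso and Slope type we prove sharp oracle inequalities with remainder $(s\log(ed^2/s)+\log(1/\varepsilon))/T$ at confidence level $1-\varepsilon$, where $s$ is the sparsity. There is no discretization or truncation error. The noise only needs two moments, and any sampling step without aliasing is allowed. For well-conditioned models, a horizon of order $d\log(d/\varepsilon)$ suffices. Lower bounds show that neither the rate nor this horizon can be improved. A polynomial-time variant attains the rate $s\log(ed^2/(s\varepsilon))/T$.

## 1 Introduction

Sparsity makes it possible to estimate many parameters from few data, and the Lasso [17] and Slope [4] estimators exploit it optimally in linear regression [2]. A basic continuous-time analogue of linear regression is the Ornstein–Uhlenbeck (OU) process
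$$
dX_t=-A_0X_t\,dt+dZ_t,\qquad t\ge0, \tag{1.1}
$$
where $A_0\in\mathbb R^{d\times d}$ is unknown and $Z$ is a Lévy process. We observe $X$ at the times $t_i=i\Delta$, $i=0,\dots,n$, and set $T=n\Delta$.

Dexheimer and Jeszka [7] studied Lasso and Slope estimators based on a truncated Euler contrast. If $A_0$ is $s$-sparse and $\Delta\|A_0\|_2\lesssim1$, their bound for the squared Frobenius error has order
$$
\Delta^2\|A_0\|_2^4+\frac{s\log(ed^2/s)+\log(1/\varepsilon)}{T}. \tag{1.2}
$$
The first term forces $\Delta\to0$. The bound also requires a moment of order $p>2$ and, in the presence of jumps, a horizon of order at least $d^4$. We remove the first term and the extra moment, and we determine the order of the necessary horizon.

**Main Contributions.**

1. We prove sharp oracle inequalities whose remainder is the second term of (1.2) alone (Theorem 3.1). They hold whenever the spectrum of $\Delta A_0$ lies in the strip $|\operatorname{Im}z|<\pi$. On the boundary of this strip, $A_0$ is in general not identifiable.
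2. We only assume that $Z$ is square-integrable. The required horizon is of order $b^2\log(d/\varepsilon)$, where $b$ is the localization radius, typically of order $\sqrt d$.
3. The oracle inequalities follow from a bound that needs no sparsity. One preliminary estimator has the Gaussian error rate on all sets of entries simultaneously.
4. We prove that the rate and the horizon are optimal, even for a continuously observed path (Theorem 3.5).

**Related Work.** Sparse drift estimation from a continuous record is treated in [9, 5] for Brownian noise and in [8] for Lévy noise. Discrete observations are considered in [1] and [7]. Palaisti [15] extends [7] to drifts that are low-rank plus sparse, with the same discretization term and horizon. For vector autoregressions, [21] gives robust sparse estimators whose upper bounds deteriorate below four moments, and [22] analyzes least squares under $p>2$ moments. These results do not directly apply here, because $e^{-\Delta A_0}$ need not be sparse. Aliasing goes back to [16]; see [23] for sparse systems.

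Our construction borrows several ideas. Running a stochastic recursion backwards in time to obtain a martingale is the reverse experience replay of Jain, Kowshik, Nagaraj and Netrapalli [11]. The spectral clipping is due to Minsker [14]. Directional medians of means come from Lugosi and Mendelson [12], and the intersection of confidence sets from [6]. Testing small subsets of entries is in the spirit of Maurey's empirical method. The last step follows [2].

**Structure.** Section 2 introduces the model and the estimators, and Section 3 states the results. Sections 4 and 5 prove the upper and lower bounds. Section 6 lists open questions, and Appendix A contains two auxiliary lemmas.

## 2 Preliminaries and Notation

We write $\|\cdot\|$ for the Euclidean and spectral norms. For matrices, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the entrywise norms, $\langle\cdot,\cdot\rangle$ is the Frobenius inner product, and $\|\cdot\|_0$ counts the nonzero entries. Let $M_1^\#\ge\dots\ge M_{d^2}^\#$ be the absolute values of the entries of $M\in\mathbb R^{d\times d}$. For weights $\lambda_1\ge\dots\ge\lambda_{d^2}>0$ put $\|M\|_\lambda=\sum_j\lambda_jM_j^\#$. We set
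$$
L_j=\log(ed^2/j),\qquad \|M\|_\star=\sum_j\sqrt{L_j}\,M_j^\#,
$$
and note that $\sum_{j\le s}L_j\le2sL_s$. The map $\Pi_\Lambda$ replaces each singular value of a matrix by its minimum with $\Lambda$.

### 2.1 Mathematical Model

With $\Phi=e^{-\Delta A_0}$, the observations satisfy
$$
X_{t_i}=\Phi X_{t_{i-1}}+\xi_i,\qquad \xi_i=\int_{t_{i-1}}^{t_i}e^{-(t_i-u)A_0}\,dZ_u .
$$
The $\xi_i$ are i.i.d. and independent of $X_0$. Put $C_\infty(B)=\mathbb E[X_0X_0^\top\mathbf 1_B(X_0)]$ and $C_\infty=C_\infty(\mathbb R^d)$. Our first assumption is the standing assumption of [7], and the second excludes aliasing.

**$(\mathcal A_0)$** The eigenvalues of $A_0$ have positive real parts, $Z$ is a square-integrable martingale, and $X$ is stationary. Moreover, $C_\infty(B)$ is positive definite for a set $B\subseteq\{x:\|x\|\le b\}$.

**$(\mathcal A_1)$** Every eigenvalue $z$ of $A_0$ satisfies $|\operatorname{Im}z|<\pi/\Delta$.

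Fix positive constants $\sigma,\kappa_-,\kappa_+,\varrho$ such that
$$
\operatorname{Cov}(Z_1)\preceq\sigma^2I,\qquad \kappa_-I\preceq C_\infty(B)\preceq C_\infty\preceq\kappa_+I,
$$
$$
\sup_{t\in[0,1]}\Big(\|e^{-t\Delta A_0}\|\vee\big\|((1-t)I+t\Phi)^{-1}\big\|\Big)\le\varrho ,
$$
and define
$$
\chi=\kappa_+/\kappa_-,\qquad \vartheta=\sum_{j\ge0}\|\Phi^j\|,\qquad \tau=\Delta\vartheta .
$$
Such constants exist under $(\mathcal A_0)$ and $(\mathcal A_1)$, and $\varrho,\chi,\vartheta\ge1$. The number $\tau$ is a relaxation time. If $\Delta\|A_0\|\le a<\pi$, then $(\mathcal A_1)$ holds and one can take $\varrho=e^a/\cos(a/2)$ in every dimension (Lemma A.1).

We assume $b^2\ge\operatorname{tr}C_\infty$. This can always be arranged by enlarging $b^2$, at most by the factor $\chi$, since $d\kappa_-\le b^2$. We will use that
$$
\mathbb E\xi_1=0,\qquad \operatorname{Cov}(\xi_1)\preceq C_\infty,\qquad\operatorname{Cov}(\xi_1)\preceq\varrho^2\sigma^2\Delta I .
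$$

### 2.2 The Lasso and Slope Estimators

The Euler contrast regresses the increment on $X_{t_{i-1}}$. We regress it on $(1-t)X_{t_{i-1}}+tX_{t_i}$, with $X_{t_{i-1}}$ as an instrument. The case $t=1/2$ is the trapezoidal scheme of [3]. Each of these regressions is biased, but their average over $t\in[0,1]$ is exact (Lemma 4.2).

Let $N\ge128$ be a power of two, and put
$$
m=\Big\lfloor\frac n{4N}\Big\rfloor,\qquad \delta=\frac1{3000\varrho^2},\qquad\Lambda=\frac{\varrho\chi\kappa_+}{\delta},\qquad v=\frac{64\varrho^6\sigma^2}{\kappa_-T},\qquad w(x)=1\wedge\frac{b^2}{\|x\|^2}.
$$

*Step 1: blocks.* The $j$-th block consists of the indices $(j-1)m<i\le jm$. Call it *regular* if $\|X_{t_{(j-1)m}}\|\le24b$. Keep the first $3N$ regular blocks among the first $4N$ blocks, and label them chronologically by $k=-N+1,\dots,2N$. With sums over block $k$, set
$$
C_k=\frac1m\sum_iw(X_{t_{i-1}})X_{t_{i-1}}X_{t_{i-1}}^\top,\qquad
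Y_k=-\frac1{m\Delta}\sum_iw(X_{t_{i-1}})(X_{t_i}-X_{t_{i-1}})X_{t_{i-1}}^\top,
$$
and $O_k(t)=C_k-t\Delta Y_k$.

*Step 2: pilot estimates.* Put
$$
\tilde O(t)=\frac1N\sum_{k\le0}\big[(1-t)\Pi_\Lambda O_k(0)+t\,\Pi_\Lambda O_k(1)\big],\qquad
\check F=\Big(\sum_{k\le0}Y_k\Big)\Big(\sum_{k\le0}C_k\Big)^{-1}.
$$
Let $\hat\Theta_{2N+1}(t)=\check F(I-t\Delta\check F)^{-1}$ if this inverse exists and has norm at most $2\varrho$. Otherwise let $\hat\Theta_{2N+1}(t)=0$.

*Step 3: backward recursion.* For $k=2N,\dots,1$ define
$$
\hat\Theta_k(t)=\hat\Theta_{k+1}(t)+\big(Y_k-\hat\Theta_{k+1}(t)O_k(t)\big)\tilde O(t)^{-1},\qquad W_k=\int_0^1\hat\Theta_k(t)\,dt .
$$

*Step 4: medians.* The *levels* are $q=1,2,4,\dots,N/128$. Split $W_1,\dots,W_N$ into $128q$ consecutive groups of equal size. For a matrix $U$, let $\mathsf m_q(U)$ be a median of the group means of $\langle U,W_k\rangle$. Put $r_q=c_0\sqrt{qv}$ with $c_0=5000$.

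For each nonempty set $J$ of matrix positions, fix a $1/2$-net $\mathcal N_J$ of the Frobenius unit sphere of the matrices supported on $J$, with $|\mathcal N_J|\le5^{|J|}$.

- The set $J$ is *$q$-consistent* with $A$ if $|\mathsf m_q(U)-\langle U,A\rangle|\le r_q$ for all $U\in\mathcal N_J$.
- The matrix $A$ *passes level $q$* if, for each $p\le q\wedge d^2$, at most a fraction $e^{-2q}$ of the $p$-element sets fail to be $q$-consistent with $A$.

Let $\mathcal Y_q$ be the set of matrices that pass all levels $q'\ge q$. Choose $\bar A\in\mathcal Y_q$ for the smallest $q$ such that $\mathcal Y_q\ne\emptyset$.

We also define a cheaper variant $\bar A^{\mathsf p}$. Its entry $(i,j)$ is a point of
$$
\bigcap_{q'\ge q}\big[\mathsf m_{q'}(e_ie_j^\top)-r_{q'},\ \mathsf m_{q'}(e_ie_j^\top)+r_{q'}\big],
$$
for the smallest $q$ that makes this intersection nonempty.

*Step 5: penalization.* The Lasso and Slope estimators are
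$$
\hat A_{\mathsf L}=\operatorname*{argmin}_A\Big\{\tfrac12\|A-\bar A\|_2^2+\lambda_{\mathsf L}\|A\|_1\Big\},\qquad
\hat A_{\mathsf S}=\operatorname*{argmin}_A\Big\{\tfrac12\|A-\bar A\|_2^2+\lambda_{\mathsf S}\|A\|_\star\Big\}.
$$
An estimator is set to zero if a step needed for it cannot be carried out.

## 3 Main Results

**Theorem 3.1.** *There is a universal constant $c_\star$ with the following property. Assume $(\mathcal A_0)$ and $(\mathcal A_1)$, let $\varepsilon\in(0,1)$, and suppose that*
$$
c_\star\varrho^4\chi^2\log(2d/\varepsilon)\le N\le\frac{\kappa_-T}{c_\star\varrho^4\chi\,\tau b^2}. \tag{3.1}
$$
*With probability at least $1-\varepsilon$, the following statements hold for all $1\le s\le d^2$ and all $A$ with $\|A\|_0\le s$.*

*a) The preliminary estimator satisfies*
$$
\sum_{j\le s}\big((\bar A-A_0)_j^\#\big)^2\le c_\star v\big(s\log(ed^2/s)+\log(1/\varepsilon)\big).
$$

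*b) If $\lambda_{\mathsf L}\ge c_\star\sqrt{v\log(ed^2/s)}$, then*
$$
\|\hat A_{\mathsf L}-A_0\|_2^2+\lambda_{\mathsf L}\|\hat A_{\mathsf L}-A\|_1\le\|A-A_0\|_2^2+9\lambda_{\mathsf L}^2s+c_\star v\log(1/\varepsilon).
$$

*c) If $\lambda_{\mathsf S}\ge c_\star\sqrt v$, then*
$$
\|\hat A_{\mathsf S}-A_0\|_2^2+\lambda_{\mathsf S}\|\hat A_{\mathsf S}-A\|_\star\le\|A-A_0\|_2^2+17\lambda_{\mathsf S}^2s\log(ed^2/s)+c_\star v\log(1/\varepsilon).
$$

A power of two satisfying (3.1) exists as soon as
$$
T\ge T_\star:=2c_\star^2\varrho^8\chi^3\,\frac{\tau b^2}{\kappa_-}\log(2d/\varepsilon).
$$

**Remark 3.2.**

a) Theorem 3.1 of [7] contains a discretization term and a truncation term, and both are absent here. Assumption $(\mathcal A_1)$ loses nothing in comparison. If $\Delta\|A_0\|\ge2$, the discretization term of [7] already exceeds the error of the zero estimator on the event considered there.

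b) By [7, Proposition 4.7], the horizon required there is at least of order $b^2\eta^2(d^2+\log(1/\varepsilon))$, where $\eta$ is the truncation level for the increments. The table inserts $b^2\asymp d$ and the levels $\eta$ of [7, Proposition 4.11], for fixed $\varepsilon$ and bounded model constants. (Table 1 of [7] instead displays the coefficient of $\log(1/\varepsilon)$.)

| Noise | Horizon in [7], up to logarithms | Horizon here |
|---|---|---|
| continuous | $d\vee\Delta d^4$ | $d\log d$ |
| bounded jumps or sub-Weibull | $d^4$ | $d\log d$ |
| moment of order $p>2$ | $d^{(4p-2)/(p-2)}$ | $d\log d$ |
| second moment only | no rate obtained | $d\log d$ |

c) Part a) with $s=1$ bounds every entry of $\bar A-A_0$ by a multiple of $\sqrt{v\log(2d/\varepsilon)}$. Thresholding therefore recovers the support of $A_0$ when its nonzero entries exceed a larger multiple of this quantity.

d) Our estimators differ from those of [7]. Their oracle inequalities are sharp in an empirical prediction norm, whereas ours are sharp in the Frobenius norm. The two norms are equivalent up to the conditioning of the empirical covariance. Our tuning uses the bounds $b,\sigma,\kappa_\pm,\varrho$, and taking $N$ at the lower end of (3.1) avoids knowledge of $\tau$. The Slope estimator does not use $s$.

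e) Assumption $(\mathcal A_1)$ cannot be relaxed to the closed strip. Take $A_\pm=I\pm(\pi/\Delta)(e_1e_2^\top-e_2e_1^\top)$ and Brownian noise with covariance $2I$. Both models have invariant law $\mathcal N(0,I)$ and the same matrix $\Phi$. Hence their observations have the same law.

We know no efficient way to compute $\bar A$. The variant $\bar A^{\mathsf p}$ can be computed in polynomial time (Remark 4.7), and only its dependence on $\varepsilon$ is weaker.

**Theorem 3.3.** *Under the assumptions of Theorem 3.1, put $\lambda_j=2c_\star\sqrt{v\log(ed^2/(j\varepsilon))}$ and let $\hat A^{\mathsf p}$ minimize $\frac12\|A-\bar A^{\mathsf p}\|_2^2+\|A\|_\lambda$. With probability at least $1-\varepsilon$, we have $(\bar A^{\mathsf p}-A_0)_j^\#\le\lambda_j/2$ for all $j$, and*
$$
\|\hat A^{\mathsf p}-A_0\|_2^2+\|\hat A^{\mathsf p}-A\|_\lambda\le\|A-A_0\|_2^2+64c_\star^2\,v\,s\log\frac{ed^2}{s\varepsilon}
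$$
*for all $1\le s\le d^2$ and all $A$ with $\|A\|_0\le s$.*

To discuss optimality we normalize the constants. Let $\mathcal P(s,b)$ be the class of models that satisfy $(\mathcal A_0)$ with $B=\{\|x\|\le b\}$ and
$$
\|A_0\|_0\le s,\quad\|A_0\|\le2,\quad A_0+A_0^\top\succeq I,\quad\operatorname{Cov}(Z_1)=2I,\quad C_\infty(B)\succeq I/4 .
$$
Write $\psi_s(T)=(s\log(ed^2/s)+\log(1/\varepsilon))/T$.

**Corollary 3.4.** *There is a universal constant $c$ such that the following holds for $\Delta\le1$, $b^2\ge2d$ and $T\ge cb^2\log(2d/\varepsilon)$. A Slope estimator tuned with $b,d,T,\varepsilon$ only satisfies*
$$
\sup_{\mathcal P(s,b)}\mathbb P\big(\|\hat A_{\mathsf S}-A_0\|_2^2>c\,\psi_s(T)\big)\le\varepsilon\qquad\text{for every }s.
$$

**Theorem 3.5.** *There are universal constants $c_2,c_3,d_0>0$ such that the following holds for $d\ge d_0$, $b^2\ge c_2d$ and $\varepsilon\le1/100$. The infima run over all estimators based on $(X_t)_{0\le t\le T}$.*

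*a) If $2d\le s\le d^2$ and $T\ge d\log(d/\varepsilon)$, then*
$$
\inf_{\hat A}\sup_{\mathcal P(s,b)}\mathbb P\big(\|\hat A-A_0\|_2^2\ge c_3\psi_s(T)\big)>\varepsilon .
$$

*b) For every $C\ge1$ there are $c(C)>0$ and $d(C)$ with the following property. If $d\ge d(C)$, there is $T_1\ge c(C)\,b^2\log(d/\varepsilon)$ such that, for all $T\in[T_1/2,T_1]$,*
$$
\inf_{\hat A}\sup_{\mathcal P(2d,b)}\mathbb P\big(\|\hat A-A_0\|_2^2>C\psi_{2d}(T)\big)>\varepsilon .
$$

Thus the rate in Corollary 3.4 is minimax optimal, and no estimator satisfies that corollary from a horizon of smaller order onwards. Part b) is a worst-case statement. Smaller classes of noise may permit shorter horizons.

## 4 Proof of the Main Result

Throughout this section the assumptions of Theorem 3.1 hold, with $c_\star$ sufficiently large. Since $b^2\ge d\kappa_-$, condition (3.1) gives $n\ge4N$ and
$$
m\ge\frac n{8N}\ge\frac{\vartheta b^2\kappa_+}{\delta^2\kappa_-^2}\ge2\vartheta. \tag{4.1}
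$$
We begin with a deterministic inequality, which adapts the argument of [2, Appendix A].

**Lemma 4.1.** *Let $\hat A$ minimize $\frac12\|A-A_0-h\|_2^2+\|A\|_\lambda$, where $h\in\mathbb R^{d\times d}$. If $\|A\|_0\le s$, then*
$$
\|\hat A-A_0\|_2^2+\|\hat A-A\|_\lambda\le\|A-A_0\|_2^2+8\sum_{j\le s}\lambda_j^2+2\sum_j(h_j^\#-\lambda_j/2)_+^2 .
$$

*Proof.* Put $u=\hat A-A$, $\alpha^2=\sum_{j\le s}\lambda_j^2$ and $\beta^2=\sum_j(h_j^\#-\lambda_j/2)_+^2$. By rearrangement, $\langle h,u\rangle\le\frac12\|u\|_\lambda+\beta\|u\|_2$. Optimality gives $\langle\hat A-A_0-h,u\rangle\le\|A\|_\lambda-\|\hat A\|_\lambda$. Hence
$$
\|\hat A-A_0\|_2^2-\|A-A_0\|_2^2+\|u\|_2^2=2\langle\hat A-A_0,u\rangle\le2\|A\|_\lambda-2\|\hat A\|_\lambda+\|u\|_\lambda+2\beta\|u\|_2 .
$$
List the positions so that the first $s$ carry the entries of $A$ in decreasing absolute value. List the remaining ones in decreasing order of $|u|$. This shows
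$$
\|\hat A\|_\lambda\ge\|A\|_\lambda-\sum_{j\le s}\lambda_ju_j^\#+\sum_{j>s}\lambda_ju_j^\#,
$$
so $\|u\|_\lambda+\|A\|_\lambda-\|\hat A\|_\lambda\le2\alpha\|u\|_2$. It remains to use $(4\alpha+2\beta)\|u\|_2-\|u\|_2^2\le8\alpha^2+2\beta^2$. ∎

### 4.1 Discretization Error

Define
$$
F=\frac{I-\Phi}\Delta,\qquad R(t)=(I-t\Delta F)^{-1},\qquad\Theta(t)=FR(t),\qquad\Xi_k=-\frac1{m\Delta}\sum_iw(X_{t_{i-1}})\xi_iX_{t_{i-1}}^\top,
$$
where the sum runs over block $k$. Since $R(t)^{-1}=(1-t)I+t\Phi$, both $R(t)$ and its inverse have norm at most $\varrho$. Also $\|\Theta(t)\|\le2\varrho^2/\Delta$.

**Lemma 4.2.** *We have $A_0=\int_0^1\Theta(t)\,dt$, and*
$$
O_k(t)=R(t)^{-1}C_k-t\Delta\Xi_k,\qquad Y_k=\Theta(t)O_k(t)+R(t)\Xi_k .
$$

*Proof.* By $(\mathcal A_1)$, $\Phi$ has no eigenvalue in $(-\infty,0]$, and its principal logarithm is $-\Delta A_0$. The first claim is then the formula $\log\Phi=\int_0^1(\Phi-I)(I+t(\Phi-I))^{-1}dt$ of [10, Theorem 11.1]. The other two follow from $Y_k=FC_k+\Xi_k$ and $I+t\Delta FR(t)=R(t)$. ∎

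### 4.2 Concentration of the Empirical Covariance Matrix

Let $G=\mathbb E[w(X_0)X_0X_0^\top]$ and $O(t)=R(t)^{-1}G$. Then $\kappa_-I\preceq G\preceq C_\infty$.

**Lemma 4.3.** *With probability at least $1-e^{-N/6}$, at least $3N$ of the first $4N$ blocks are regular. Almost surely, infinitely many blocks are regular.*

*Proof.* Since $\|\Phi^m\|\le\|\Phi^j\|\|\Phi^{m-j}\|$ for $j\le m$, the Cauchy–Schwarz inequality gives $m\|\Phi^m\|^{1/2}\le\vartheta$. Thus $\|\Phi^m\|\le1/2$ by (4.1).

Let $S_j=X_{t_{(j-1)m}}$, $\zeta_1=S_1$ and $\zeta_j=S_j-\Phi^mS_{j-1}$. The $\zeta_j$ are independent, $\mathbb E\|\zeta_j\|\le b$, and $\|S_j\|\le\sum_{l\le j}2^{l-j}\|\zeta_l\|$.

For $a\ge0$ we have $\sum_{r\ge0}(1\wedge2^{-r}a)\le3\log(1+a)$. By concavity, it is enough to check this at $a=0$ and at $a=2^p$, $p=0,1,\dots$, where the left side equals $p+2$. The number of irregular blocks among the first $4N$ is therefore at most
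$$
\sum_{j\le4N}\Big(1\wedge\frac{\|S_j\|}{24b}\Big)\le3\sum_{j\le4N}\log\Big(1+\frac{\|\zeta_j\|}{24b}\Big).
$$
By Markov's inequality, this exceeds $N$ with probability at most $e^{-N/3}(25/24)^{4N}\le e^{-N/6}$. Letting the number of blocks grow, with $m$ fixed, gives the second claim. ∎

From now on we use the first $3N$ regular blocks of the infinite trajectory. On the event of Lemma 4.3, this does not change the estimators.

The starting times of the regular blocks are stopping times. Let $\mathcal G_k$ be the history of the observations up to the start of regular block $k+1$, and write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal G_k]$. The statistics of block $k$ are $\mathcal G_k$-measurable. Given $\mathcal G_{k-1}$, they are distributed as those of a block started at a point $x$ with $\|x\|\le24b$.

**Lemma 4.4.** *For every unit vector $h$ and every $t\in[0,1]$,*
$$
\mathbb E_{k-1}\|(O_k(t)-O(t))h\|^2\vee\mathbb E_{k-1}\|(O_k(t)-O(t))^\top h\|^2\le(5\varrho\delta\kappa_-)^2. \tag{4.2}
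$$
*Moreover, $\mathbb E_{k-1}\Xi_k=0$, and for every matrix $U$,*
$$
\mathbb E_{k-1}\langle U,\Xi_k\rangle^2\le\frac{\kappa_-Nv}{4\varrho^4}\|UG^{1/2}\|_2^2. \tag{4.3}
$$

*Proof.* First consider a stationary block, with weighted covariance matrix $C$. The map $\phi(x)=w(x)x$ is the identity on the ball of radius $b$ and the inversion in its boundary outside. It is therefore $1$-Lipschitz and bounded by $b$.

Put $f(x)=\langle h,x\rangle\phi(x)$ and $g_i=f(X_{t_{i-1}})-Gh$. Then $\mathbb Eg_i=0$ and $\|g_i\|_{L^2}\le b\sqrt{\kappa_+}$. For $i\le j$, write $X_{t_{j-1}}=S+S'$ with $S=\Phi^{j-i}X_{t_{i-1}}$. Here $S'$ is independent of $X_{t_{i-1}}$, and $\mathbb ES'S'^\top\preceq C_\infty$. Hence
$$
\mathbb E\langle g_i,g_j\rangle=\mathbb E\langle g_i,f(S+S')-f(S')\rangle .
$$
Using independence and $\operatorname{tr}C_\infty\le b^2$, we get
$$
\|f(S+S')-f(S')\|_{L^2}\le b\|\langle h,S\rangle\|_{L^2}+\|\langle h,S'\rangle\|_{L^2}\|S\|_{L^2}\le2b\sqrt{\kappa_+}\,\|\Phi^{j-i}\| .
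$$
Summing over $i$ and $j$ gives $\mathbb E\|(C-G)h\|^2\le4b^2\kappa_+\vartheta/m\le4\delta^2\kappa_-^2$.

Now couple this block with one started at $x$, using the same innovations. The map $x\mapsto w(x)xx^\top$ is $2b$-Lipschitz, since $\sqrt{w(x)}\,x$ is the projection onto the ball. The two covariance matrices thus differ by at most $2b\vartheta\|x-X_0\|/m$. This has $L^2$ norm at most $50b^2\vartheta/m\le\delta\kappa_-$. Consequently
$$
\mathbb E_{k-1}\|(C_k-G)h\|^2\le9\delta^2\kappa_-^2,\qquad\mathbb E_{k-1}C_k\preceq2G .
$$

The summands of $\Xi_k$ are martingale differences, and $w^2\le w$. Therefore
$$
\mathbb E_{k-1}\langle U,\Xi_k\rangle^2\le\frac{2\varrho^2\sigma^2}{m\Delta}\|UG^{1/2}\|_2^2,
$$
which yields (4.3) because $m\Delta\ge T/(8N)$. In the same way,
$$
\mathbb E_{k-1}\|\Delta\Xi_kh\|^2\vee\mathbb E_{k-1}\|\Delta\Xi_k^\top h\|^2\le2b^2\kappa_+/m\le2\delta^2\kappa_-^2 .
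$$
Finally, (4.2) follows from $O_k(t)-O(t)=R(t)^{-1}(C_k-G)-t\Delta\Xi_k$. ∎

Write $H_k(t)=\hat\Theta_k(t)-\Theta(t)$.

**Proposition 4.5.** *There is an event $\Omega_0\in\mathcal G_0$ of probability at least $1-4de^{-\delta^2N/\chi^2}-e^{-N}$ on which, for all $t\in[0,1]$,*
$$
\|\tilde O(t)-O(t)\|\le8\varrho\delta\kappa_-,\qquad\|\tilde O(t)^{-1}\|\le\frac{2\varrho}{\kappa_-},\qquad\|G^{1/2}\tilde O(t)^{-1}\|\le\frac{2\varrho}{\sqrt{\kappa_-}}, \tag{4.4}
$$
*and $\|H_{2N+1}(t)\|_2^2\le e^{2N}v$.*

*Proof.* Fix $t\in\{0,1\}$ and suppress it from the notation. Let $\mathcal D(M)=\begin{pmatrix}0&M\\M^\top&0\end{pmatrix}$ and $\varphi(x)=(-1)\vee(x\wedge1)$. Then
$$
\mathcal D(\Pi_\Lambda O_k)/\Lambda=\varphi(\mathcal D(O_k)/\Lambda),\qquad e^{\varphi(x)}\le1+x+x^2\quad(x\in\mathbb R).
$$
By (4.2), $\|\mathbb E_{k-1}O_k-O\|\le5\varrho\delta\kappa_-$ and $\|\mathbb E_{k-1}\mathcal D(O_k)^2\|\le2\varrho^2\kappa_+^2$. Apply Lemma A.2 with $x=\delta^2N/\chi^2$. With probability at least $1-2de^{-x}$,
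$$
\|\tilde O-O\|=\lambda_{\max}(\mathcal D(\tilde O-O))\le5\varrho\delta\kappa_-+\frac{2\varrho^2\kappa_+^2}\Lambda+\frac{\Lambda x}N=8\varrho\delta\kappa_- .
$$
Both $\tilde O$ and $O$ are affine in $t$, so this bound extends to $[0,1]$. The other bounds in (4.4) follow from
$$
\tilde O^{-1}=G^{-1}R\,\big(I+(\tilde O-O)O^{-1}\big)^{-1},\qquad\|(\tilde O-O)O^{-1}\|\le8\varrho^2\delta\le1/2 .
$$

Let $\bar C$ and $\bar\Xi$ be the averages of $C_k$ and $\Xi_k$ over $k\le0$. When (4.4) holds, $\bar C\succeq\tilde O(0)\succeq G/2$, and hence $\|G^{1/2}\bar C^{-1}\|^2\le4/\kappa_-$. By (4.3), $\mathbb E\|\bar\Xi G^{-1/2}\|_2^2\le d^2\kappa_-v/4$. Since $\check F-F=\bar\Xi\bar C^{-1}$, Markov's inequality gives
$$
\|\check F-F\|_2^2\le e^Nd^2v
$$
outside a further event of probability $e^{-N}$.

If $\check R=(I-t\Delta\check F)^{-1}$ exists and has norm at most $2\varrho$, then $H_{2N+1}(t)=\check R(\check F-F)R(t)$. Otherwise $\Delta\|\check F-F\|>1/(2\varrho)$ and $H_{2N+1}(t)=-\Theta(t)$. In both cases $\|H_{2N+1}(t)\|_2\le4\varrho^3\sqrt d\,\|\check F-F\|_2$. The claim follows because $16\varrho^6d^3\le e^N$ by (3.1). ∎

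### 4.3 Stochastic Error

The $W_k$ are dependent and may have only two moments. The next result shows that their medians of means nevertheless have sub-Gaussian deviations.

**Proposition 4.6.** *On $\Omega_0$, for every level $q$ and every fixed $U$ with $\|U\|_2=1$,*
$$
\mathbb P\big(|\mathsf m_q(U)-\langle U,A_0\rangle|>r_q\mid\mathcal G_0\big)\le e^{-8q}.
$$

*Proof.* We condition on $\mathcal G_0$ throughout and put $\theta=1/100$.

*Step 1: martingale representation.* By Lemma 4.2,
$$
H_k=H_{k+1}Q_k+E_k,\qquad Q_k=(\tilde O-O_k)\tilde O^{-1},\qquad E_k=R\,\Xi_k\tilde O^{-1}.
$$
We work in $\mathbb H=L^2([0,1];\mathbb R^{d\times d})$ and regard $U$ as a constant function. For every $\mathcal G_{k-1}$-measurable $S\in\mathbb H$,
$$
\mathbb E_{k-1}\|SQ_k^\top\|_{\mathbb H}^2\le\theta^2\|S\|_{\mathbb H}^2,\qquad\mathbb E_{k-1}\langle S,E_k\rangle_{\mathbb H}=0,\qquad\mathbb E_{k-1}\langle S,E_k\rangle_{\mathbb H}^2\le Nv\|S\|_{\mathbb H}^2. \tag{4.5}
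$$
For the first bound, apply (4.2) and (4.4) to the rows of $S(t)$, and note that $26\varrho^2\delta\le\theta$. For the last, apply (4.3) to $R^\top S\tilde O^{-\top}$, and use (4.4) and Jensen's inequality in $t$.

Put $K=128q$ and $p=N/K$. Let $I_f=\{(f-1)p+1,\dots,fp\}$ for $f\le K$, and let $I_{K+1}=\{N+1,\dots,2N\}$. For $f\le K$, define a predictable sequence by $U_k^f=0$ for $k<\min I_f$ and
$$
U_k^f=U_{k-1}^fQ_{k-1}^\top+\mathbf 1_{\{k\in I_f\}}U\qquad(\min I_f\le k\le2N+1).
$$
Since $\langle S,HQ\rangle=\langle SQ^\top,H\rangle$, telescoping gives
$$
\sum_{k\in I_f}\langle U,W_k-A_0\rangle=\sum_{k=1}^{2N}\langle U_k^f,E_k\rangle_{\mathbb H}+\langle U_{2N+1}^f,H_{2N+1}\rangle_{\mathbb H}.
$$
For $f\le g\le K+1$, let $M_{f,g}$ be $(pNv)^{-1/2}$ times the part of the right side with $k\in I_g$. The last term is assigned to $g=K+1$. The error of the $f$-th group mean is then
$$
\sqrt{Kv}\sum_{g=f}^{K+1}M_{f,g}. \tag{4.6}
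$$

*Step 2: a drift inequality.* Let $a_{f,g}=\|U^f_{\min I_g}\|_{\mathbb H}$ for $f\le g\le K+1$, and put $a_{f,K+2}=0$. Write $\mathbb E^g=\mathbb E_{\min I_g-1}$. We claim that
$$
\mathbb E^ga_{f,g+1}^2\le4\theta^2a_{f,g}^2,\qquad\mathbb E^gM_{f,g}^2\le9a_{f,g}^2. \tag{4.7}
$$
If $g=f$, then $a_{f,f}=1$. Minkowski's inequality gives $\mathbb E^f\|U_k^f\|_{\mathbb H}^2\le(1-\theta)^{-2}\le4$ for $k\in I_f$, and (4.7) follows from (4.5).

If $g>f$, then $\mathbb E^g\|U_k^f\|_{\mathbb H}^2\le\theta^{2(k-\min I_g)}a_{f,g}^2$ for $k\in I_g$ and for the next index. This proves the first bound. It also shows that the martingale part of $M_{f,g}$ has conditional second moment at most $2a_{f,g}^2$. By Proposition 4.5, the additional term for $g=K+1$ has conditional second moment at most $(e\theta)^{2N}a_{f,g}^2\le a_{f,g}^2$. This proves (4.7).

Define $V_1=1$ and, for $1\le g\le K+1$,
$$
V_{g+1}=1+\sum_{f\le g\wedge K}4^{g+1-f}\big(a_{f,g+1}^2+\theta^2M_{f,g}^2\big).
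$$
Then $\sum_{f\le g\wedge K}4^{g-f}a_{f,g}^2\le V_g$, so (4.7) yields $\mathbb E^g(V_{g+1}-1)\le52\theta^2V_g$. Set
$$
\ell_g=\log_2^+\frac{V_{g+1}}{2\vee(V_g/2)} .
$$
We have $2^{\ell_g}\le1+2(V_{g+1}-1)/V_g$, and hence $\mathbb E^g2^{\ell_g}\le1+104\theta^2$. By Markov's inequality,
$$
\mathbb P\Big(\sum_{g\le K+1}\ell_g>K/8\Big)\le e^{208\theta^2K}\,2^{-K/8}\le e^{-K/16}=e^{-8q}.
$$

*Step 3: counting bad groups.* Suppose that $\sum_g\ell_g\le K/8$. Call $f$ *exposed* if it belongs to an integer interval $J\subseteq\{1,\dots,K+1\}$ with $\sum_{i\in J}\ell_i>|J|$. A minimal subcover of these intervals covers each point at most twice. Thus at most $2\sum_g\ell_g\le K/4$ indices are exposed.

The numbers $u_g=\log_2^+(V_g/2)$ satisfy $u_1=0$ and $u_{g+1}\le(u_g-1)_++\ell_g$. By induction,
$$
u_{g+1}\le\max_{j\le g}\Big(\sum_{i=j}^g\ell_i-(g-j)\Big).
$$
Let $f\le K$ not be exposed, and let $g\ge f$. The terms with $j\le f$ are at most $1$. Those with $j>f$ are at most $\sum_{i=f}^g\ell_i\le g-f+1$. Therefore $V_{g+1}\le2^{g-f+2}$, and the definition of $V_{g+1}$ gives
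$$
|M_{f,g}|\le\theta^{-1}2^{-(g-f)/2}.
$$
So (4.6) is at most $342\sqrt{Kv}\le r_q$ in absolute value. This holds for at least three quarters of the groups, and hence for the median. ∎

**Remark 4.7.** The integral defining $W_k$ can be replaced by the average over $t\in\{1/n^2,2/n^2,\dots,1\}$. The proof above applies to the uniform measure on these points, with $A_0$ replaced by the corresponding average of $\Theta$. Since $\Theta'=\Delta\Theta^2$, this moves the target by at most $4\varrho^4\sqrt d/(\Delta n^2)$ in Frobenius norm.

This shift is at most $\sqrt v$, because $\kappa_-\le\|C_\infty\|\le\varrho^2\sigma^2\Delta\vartheta^2$ and $n\ge\varrho^4\vartheta d$. As $343\sqrt{Kv}\le r_q$, Proposition 4.6 is unchanged. Thus $\bar A^{\mathsf p}$ needs polynomially many standard matrix operations and sorts. The minimization defining $\hat A^{\mathsf p}$ is the Slope proximal map, which is also computable in polynomial time [4].

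### 4.4 Proof of Theorem 3.1

By (3.1), the exceptional events of Lemma 4.3 and Proposition 4.5 have total probability at most $\varepsilon/2$. We condition on $\mathcal G_0$ and work on $\Omega_0$.

*Proof of Theorem 3.1.* By Proposition 4.6, a fixed $p$-element set fails to be $q$-consistent with $A_0$ with probability at most $5^pe^{-8q}$. Markov's inequality shows that $A_0$ fails level $q$ with probability at most
$$
\sum_{p\le q}5^pe^{-6q}\le e^{-4q}.
$$
Now let $q$ be the smallest power of two with $q\ge\log(e/\varepsilon)$. Then $A_0\in\mathcal Y_q$ with probability at least $1-e^{-3q}\ge1-\varepsilon/2$. On this event also $\bar A\in\mathcal Y_q$, since the sets $\mathcal Y_q$ increase with $q$. Put $h=\bar A-A_0$ and $c_1=\sqrt{32}\,c_0$.

Let $p\le j\le d^2$ satisfy $pL_j\le q+L_1$, and let $q'$ be the smallest power of two with $q'\ge q\vee pL_j$. By (3.1), $q'$ is a level, and $p\le q'$. Consider the positions of the $j$ largest entries of $h$ in absolute value. The fraction of all $p$-element sets that lie among these positions is
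$$
\binom jp\Big/\binom{d^2}p\ge\Big(\frac j{ed^2}\Big)^p\ge e^{-q'}>2e^{-2q'} .
$$
One such set $J$ is therefore $q'$-consistent with both $A_0$ and $\bar A$. Then $|\langle U,h\rangle|\le2r_{q'}$ for all $U\in\mathcal N_J$. The restriction $h_J$ of $h$ to $J$ consequently satisfies
$$
\|h_J\|_2^2\le16r_{q'}^2\le c_1^2v\,(q\vee pL_j).
$$

Let $j_0$ be the largest $j\le d^2$ with $jL_j\le q$, or zero if there is none. For $j=j_0\ge1$ take $p=j_0$. For $j>j_0$ take $p=\lceil q/L_j\rceil\le j$, and use $\|h_J\|_2^2\ge p(h_j^\#)^2$. This gives
$$
\sum_{j\le j_0}(h_j^\#)^2\le c_1^2vq,\qquad h_j^\#\le c_1\sqrt{vL_j}\quad(j>j_0). \tag{4.8}
$$
Since $q\le2+2\log(1/\varepsilon)$, we obtain
$$
\sum_{j\le s\vee j_0}(h_j^\#)^2\le c_1^2v\big(4sL_s+2\log(1/\varepsilon)\big), \tag{4.9}
$$
which proves a).

For b), apply Lemma 4.1 with $\lambda_j=\lambda_{\mathsf L}$. By (4.8), the terms with $j>s\vee j_0$ in its last sum vanish. The others are bounded by (4.9), and $8c_1^2vL_s\le\lambda_{\mathsf L}^2$.

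For c), take $\lambda_j=\lambda_{\mathsf S}\sqrt{L_j}$. Then $8\sum_{j\le s}\lambda_j^2\le16\lambda_{\mathsf S}^2sL_s$. By (4.8), the last term of Lemma 4.1 is at most $2c_1^2vq\le\lambda_{\mathsf S}^2+c_\star v\log(1/\varepsilon)$. ∎

*Proof of Theorem 3.3.* Call position $(i,l)$ *$q$-bad* if $|\mathsf m_q(e_ie_l^\top)-(A_0)_{il}|>r_q$. By Proposition 4.6 and Markov's inequality, with probability at least $1-\varepsilon/2$ there are at most $2d^2e^{-4q}/\varepsilon$ such positions at every level $q$.

Given $j$, let $q$ be the smallest power of two with $q\ge\log(ed^2/(j\varepsilon))$. This is a level by (3.1). The number of positions that are bad at some level $q'\ge q$ is at most $d^2e^{-q}/\varepsilon<j$. At every other position, the entries of $A_0$ and $\bar A^{\mathsf p}$ both lie in the interval of level $q$. Hence $(\bar A^{\mathsf p}-A_0)_j^\#\le2r_q\le\lambda_j/2$. Lemma 4.1 now applies, and its last sum vanishes. ∎

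*Proof of Corollary 3.4.* On $\mathcal P(s,b)$ we have $\|e^{-tA_0}\|\le e^{-t/2}$, so $\tau\le3$ and $C_\infty\preceq2I$. We may take $\sigma^2=2$, $\kappa_-=1/4$, $\kappa_+=2$ and, by Lemma A.1, $\varrho=e^2/\cos1$. Apply Theorem 3.1 c) with $A=A_0$ and $\lambda_{\mathsf S}=c_\star\sqrt v$. ∎

## 5 Proof of the Lower Bounds

We use the inequalities of Fano, Pinsker and Bretagnolle–Huber as in [19, Chapter 2]. The last one states that every test between $P$ and $P'$ has maximal error probability at least $\frac14e^{-\mathrm{KL}(P,P')}$. To check membership in $\mathcal P(s,b)$ we use
$$
C_\infty(B)\succeq C_\infty-b^{-2}\,\mathbb E\big[\|X_0\|^2X_0X_0^\top\big]. \tag{5.1}
$$
Put $p=\lfloor d/2\rfloor$.

*Proof of Theorem 3.5 a).* As in [8], we use antisymmetric perturbations. Let $Z$ be a Brownian motion with covariance $2I$. For $S\in\mathbb R^{p\times p}$ with $\|S\|\le1$, set
$$
A_S=I+\begin{pmatrix}0&S\\-S^\top&0\end{pmatrix},
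$$
where the second matrix is padded with zeros if $d$ is odd. The invariant law is $\mathcal N(0,I)$. By (5.1), the model belongs to $\mathcal P(d+2\|S\|_0,b)$ when $c_2$ is large. Girsanov's theorem gives the Kullback–Leibler divergence $\frac T4\|A_S-A_{S'}\|_2^2$ between two such models.

Let $k=\lfloor s/72\rfloor$. Then $d+2k\le s$, $k\ge s/144$ and $p^2/k\ge8d^2/s$. By [13, Lemma 4.10], there is a family of $k$-element subsets of the $p^2$ positions whose pairwise symmetric differences have size at least $k/2$, and whose log-cardinality is at least $0.23\,k\log(p^2/k)\ge0.23\,kL_s$.

A $p\times p$ matrix with independent, centered entries bounded by one has spectral norm at most a universal multiple of $\sqrt p$ with positive probability [20, Theorem 4.4.5]. We can therefore put signs on each support so that this bound holds. Multiply the resulting matrices by $\alpha$, where $\alpha^2=cL_s/T$. For a small universal $c$, their norms are at most one, since $T\ge d\log d$.

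The squared distances between the corresponding drifts lie in $[k\alpha^2,8k\alpha^2]$, and the divergences are at most $2ckL_s$. For small $c$ and large $d$, Fano's inequality shows that every estimator has squared error at least $k\alpha^2/4$ with probability at least $1/2$ in one of the models.

Next compare $S=0$ with $S=\alpha e_1e_1^\top$, where now $\alpha^2=\log(1/(4\varepsilon))/T\le1$. The divergence is $\frac12\log(1/(4\varepsilon))$. Thus the squared error is at least $\alpha^2/2$ with probability at least $\sqrt\varepsilon/2>\varepsilon$ in one of the two models. The larger of the two error bounds is at least $c_3\psi_s(T)$. ∎

*Proof of Theorem 3.5 b).* Let $\gamma=c_2/b^2\le1/d$. For $\omega\in\{0,1\}^p$, take $p$ independent stationary pairs
$$
dU^j=-U^jdt+dP^j,\qquad dV^j=-(V^j+\omega_jU^j)\,dt+\sqrt2\,d\beta^j .
$$
Here $\beta^j$ is a standard Brownian motion, and $P^j$ is an independent compound Poisson process with rate $\gamma$ and symmetric jumps $\pm\sqrt{2/\gamma}$. If $d$ is odd, add an independent Gaussian OU coordinate with drift $1$ and noise variance $2$.

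*Membership in the class.* With a two-sided version of $P^j$, put
$$
U_0^j=\int_{-\infty}^0e^{u}\,dP^j_u,\qquad\tilde U^j=\int_{-\infty}^0|u|e^u\,dP_u^j .
$$
Then $V_0^j=\mathsf g_j-\omega_j\tilde U^j$ for an independent standard normal $\mathsf g_j$. The covariance of a pair is $I$ or $\begin{pmatrix}1&-1/2\\-1/2&3/2\end{pmatrix}$, so $C_\infty\succeq I/2$.

The pairs are independent and symmetric, with fourth moments $O(1/\gamma)$. Hence $\mathbb E[\|X_0\|^2X_0X_0^\top]$ is block diagonal, with norm $O(d+1/\gamma)=O(b^2/c_2)$. For large $c_2$, (5.1) gives $C_\infty(B)\succeq I/4$. The other conditions of $\mathcal P(2d,b)$ are immediate.

*Pairs without jumps.* Let $\mathcal J$ be the set of $j$ for which $P^j$ has no jump in $(0,T]$. Its size is binomial with parameters $p$ and $e^{-\gamma T}$. Draw $\omega$ uniformly and condition on $\mathcal J$. The pairs remain independent.

For $j\in\mathcal J$ we have $U_t^j=e^{-t}U_0^j$. Given $(U_0^j,\tilde U^j)$, the divergence between the laws of pair $j$ under $\omega_j=1$ and $\omega_j=0$ is
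$$
\tfrac12(\tilde U^j)^2+\tfrac14\int_0^Te^{-2t}(U_0^j)^2\,dt .
$$
Its mean is at most $3/8$. By Pinsker's inequality, every guess of $\omega_j$ is wrong with probability at least $1/4$. The expected number of wrong guesses in $\mathcal J$ is thus at least $|\mathcal J|/4$. With probability at least $1/7$, at least $|\mathcal J|/8$ of them are wrong.

Guess $\omega_j$ by rounding the corresponding entry of $\hat A$. Each wrong guess costs at least $1/4$ in squared error, so for every $r>0$,
$$
\sup_{\mathcal P(2d,b)}\mathbb P\big(\|\hat A-A_0\|_2^2\ge r/32\big)\ge\tfrac17\,\mathbb P(|\mathcal J|\ge r). \tag{5.2}
$$

*Choice of $T_1$.* Write $x=\log(1/\varepsilon)$, so that $\psi_{2d}(T)\le(4d\log d+x)/T$. Let $T\in[T_1/2,T_1]$, with $T_1$ chosen as follows.

If $x\le1024\,C\log d$, take $T_1=(\log d)/(2\gamma)$. Then $\psi_{2d}(T)$ is bounded in terms of $C$ alone. For large $d$, we have $|\mathcal J|\ge\sqrt d/4$ with probability at least $1/2$. By (5.2), the squared error is at least $\sqrt d/128>C\psi_{2d}(T)$ with probability at least $1/14>\varepsilon$.

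If $x>1024\,C\log d$, take $T_1=x/(2\gamma)$. Then $C\psi_{2d}(T)\le1/64+4C/d<1/32$ for large $d$, while $\mathbb P(|\mathcal J|\ge1)\ge\sqrt\varepsilon$. By (5.2), the squared error is at least $1/32$ with probability at least $\sqrt\varepsilon/7>\varepsilon$.

In both cases $T_1\ge c(C)\,b^2\log(d/\varepsilon)$. ∎

## 6 Conclusion and Outlook

Under two moments and without aliasing, discrete observations give the same minimax rate as a continuous record. For well-conditioned models this rate is reached after a time of order $b^2\log(d/\varepsilon)$, and rare jumps make this waiting time unavoidable.

Several questions remain. Our polynomial-time estimator has the optimal rate when $\log(1/\varepsilon)\lesssim\log(ed^2/s)$, but we do not know whether the additive confidence term can be obtained efficiently under two moments. We have not optimized the powers of $\varrho$ and $\chi$. The numerical constants are too large to guide practical tuning, so a data-driven choice of them would be useful. Finally, the non-ergodic case raised in [7] is not covered.

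## A Auxiliary Results

**Lemma A.1.** *If $\Delta\|A_0\|\le a<\pi$, then $(\mathcal A_1)$ holds and $\varrho=e^a/\cos(a/2)$ is admissible.*

*Proof.* The spectral condition and the bound $\|e^{-t\Delta A_0}\|\le e^a$ are clear. For $z=x+iy$ with $|z|\le a$ and $t\in[0,1]$,
$$
\operatorname{Re}\big[e^{iy/2}(1-t+te^{-z})\big]=\cos(y/2)(1-t+te^{-x})\ge e^{-a}\cos(a/2).
$$
Von Neumann's inequality states that $\|f(M)\|\le\sup_{|z|\le a}|f(z)|$ if $\|M\|\le a$ and $f$ is holomorphic near that disc. Apply it to $M=\Delta A_0$ and $f(z)=(1-t+te^{-z})^{-1}$. ∎

**Lemma A.2.** *Let $(S_k)$ be a finite adapted sequence of bounded symmetric $p\times p$ matrices, and let $x>0$. With probability at least $1-pe^{-x}$,*
$$
\sum_kS_k\preceq\sum_k\big(\mathbb E_{k-1}e^{S_k}-I\big)+xI .
$$

*Proof.* By [18, Corollary 3.3], $\mathbb E\operatorname{tr}\exp(M+S)\le\operatorname{tr}\exp(M+\log\mathbb Ee^S)$ for a fixed symmetric $M$ and a random symmetric $S$. Applying this conditionally at each step gives
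$$
\mathbb E\operatorname{tr}\exp\sum_k\big(S_k-\log\mathbb E_{k-1}e^{S_k}\big)\le p .
$$
Conclude with Markov's inequality and the bound $\log M\preceq M-I$ for positive definite $M$. ∎
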